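# Exact Angles of Stability for Close-Packed Monomers, Dimers, and Trimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how grain length affects the maximum angle of stability $\Theta_s$ of a two-dimensional pile. The grains are rigid, frictionless chains of discs that fill a triangular lattice on a periodic slope. Monomers fail at $30^\circ$. For randomly oriented dimers, deposited by a fair-coin rule, we construct a force network and a collapse mechanism whose bounds meet in a deep pile at $\tan\Theta_s=(7+19\sqrt3)/47$, or $\Theta_s\approx40.3^\circ$. Trimers and longer rods lock, giving $\Theta_s=90^\circ$, provided that the interior of a tilted rod meets every row below the surface. At fixed positional order, stability therefore increases with grain length.

---

A pile of grains can be tilted through a finite angle before it moves, and this angle is among the simplest measures of its strength. It depends both on the shape of the grains and on their arrangement. The two effects are hard to separate, because changing the shape usually changes the packing. Straight chains of equal discs offer a way to separate them, since chains of every length can fill the same triangular lattice.

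Olson, Reichhardt, McCloskey, and Zieve [1] studied this system by experiment and simulation. They found dimers more stable than either monomers or trimers. They attributed this qualitatively to interlocking of the dimers and to positional disorder among the trimers. Later measurements in a rotating drum gave angles that increase with length [2], and flexible bead chains were recently found to suppress shear localization [3]. The closest calculations concern single grains at the surface. Albert *et al.* [4] considered a sphere resting on its neighbors. Ertaş *et al.* [5] extended this to rough dimers in three dimensions, estimating the angle from the statistics of surface traps. Collective effects have been treated for fiber-reinforced soil in a continuum approximation [6], and for dilatancy in a lattice model related to directed percolation [7]. We know of no exact angle of stability for a pile of randomly oriented elongated grains.

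In this work we solve the stability problem for the whole pile, allowing every contact force network and every infinitesimal motion. We keep the positional order perfect and, like the simulations of Ref. [1], omit Coulomb friction.

We find angles of $30^\circ$, $40.3^\circ$, and $90^\circ$ for monomers, random dimers, and trimers, respectively. Only the dimers that lean downhill are needed for the added strength. They act in tension, and the angle is set by the slope of a path that uses each such dimer it meets. Trimers also resist bending, which removes the shear motion altogether. All results are derived analytically.

*Model*—Discs of unit diameter and weight occupy all sites of a triangular lattice below a flat surface. The rows are parallel to the surface, are numbered $j=1,2,\dots$ downward, and are periodic with $L\ge3$ discs each. *Layer* $j$ consists of the bonds between rows $j$ and $j+1$. The downhill neighbor of a disc $y$ in its own row is $y+1$. Its neighbors in the row below are $y+\frac12$, reached by a *forward* bond, and $y-\frac12$, reached by a *backward* bond.

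A grain is a rigid straight chain of consecutive discs. It is *level* if it lies in one row and *tilted* otherwise. Grains cut by the surface are kept as shorter chains. Every grain with a disc below row $H+1$ is fixed, and the others are mobile.

Contacts carry compressive normal forces only. We define $\Theta_s$ as the supremum of the tilts $\theta\in[0,90^\circ)$ at which such forces can balance the force and torque on every mobile grain. By Farkas' lemma, equilibrium is impossible exactly when gravity does positive work on some infinitesimal motion that produces no overlap. This is the usual duality for rigid frictionless grains [8]. We write

$$\tau=\sqrt3\tan\theta,\qquad \tau_s=\sqrt3\tan\Theta_s .$$

Let $f_b$ be the load, normal to the surface, that a bond $b$ carries downward, in units of $\cos\theta$. Measure downhill forces in units of $\cos\theta/\sqrt3$. The bond then transmits a downhill force $f_b$ if it is forward and $-f_b$ if it is backward, and each disc has downhill weight $\tau$. The shear force through layer $j$ is

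$$S_j=\sum_{\text{forward}}f_b-\sum_{\text{backward}}f_b .$$

*Monomers and trimers*—**Every packing has $\Theta_s\ge30^\circ$, with equality for monomers.** For $0\le\tau\le1$, put $f_b=j(1\pm\tau)/2$ on the forward and backward bonds of layer $j$. This balances each disc separately. Conversely, suppose that no grain crosses some layer $j\le H+1$. The rows above it are then supported by compression alone, so $\tau jL=S_j\le\sum_b f_b=jL$ and $\tau\le1$.

**If each of the rows $2,\dots,H+1$ contains an interior disc of a tilted grain, then $\Theta_s=90^\circ$.** Consider any motion that produces no overlap. The downhill velocity cannot decrease from one disc to the next along a row. By periodicity it has a single value $u_j$ throughout row $j$. Velocity varies linearly along a rigid grain, so the hypothesis gives

$$u_{j-1}-2u_j+u_{j+1}=0,\qquad 2\le j\le H+1 .$$

Row $H+2$ is fixed. So is any tilted grain with an interior disc in row $H+1$. Hence $u_{H+2}=u_{H+1}=0$, and all $u_j$ vanish. Each disc must then move outward at least as fast as the discs beneath it. No disc moves toward the base, and gravity does no positive work at any $\theta<90^\circ$.

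One tilted trimer centered in each of these rows thus locks the pile. Dimers have no interior disc and need a different argument.

*Force paths in dimer packings*—Consider a packing of dimers and monomers in which some dimer crosses layer $H+1$. A dimer is in equilibrium exactly when its two discs can be balanced separately by adding an axial force, of either sign, in its internal bond. It follows that equilibrium is equivalent to three conditions:

1. Each mobile disc sends out one more unit of $f$ than it receives.
2. $f_b\ge0$ on every bond not occupied by a dimer.
3. $S_j=\tau jL$ for $1\le j\le H$.

The third condition is necessary because it is the downhill balance of the top $j$ rows. To see that the conditions suffice, note that the unbalanced downhill forces then sum to zero in each row $j\le H$. Forces along the row can cancel them, and adding a large constant makes all of these forces compressive. In row $H+1$ a fixed disc absorbs any remainder.

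Call a dimer on a backward bond a *brace*. Its upper disc lies downhill of its lower disc. The *greedy path* from a disc is defined by one rule: from the lower disc of a brace, climb to the upper disc; from any other disc, descend the forward bond. The path stops at the first disc of row $H+1$ that is not the lower disc of a brace. We assume that no layer contains $L$ braces, so every path stops.

Each move advances the path downhill by $\frac12$. Routing a unit load along the path respects condition 2, and each move in layer $j$ adds one to $S_j$.

Let $w_{ij}$ be the number of moves in layer $j$, averaged over the $L$ paths that start in row $i$. Put $W_j=\sum_{i=2}^{H+1}w_{ij}$. We claim that

$$\tau_s\ge\tau\quad\text{if}\quad |W_j-\tau j|\le1\ \text{ for all } j\le H, \tag{1}$$

$$\tau_s\le\frac{2}{H(H+1)}\sum_{j=1}^H\,(W_j+w_{1j}). \tag{2}$$

To prove Eq. (1), route the loads of rows $2,\dots,H+1$ along their greedy paths. Use the load of the top row to adjust the shear. This load is spread evenly, with each disc of row $j$ passing $(1+\sigma_j)/2$ forward and $(1-\sigma_j)/2$ backward, where $|\sigma_j|\le1$. Whatever ends on a mobile disc of row $H+1$ is passed forward into the base. Then $S_j/L=W_j+\sigma_j$, and we choose $\sigma_j=\tau j-W_j$.

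To prove Eq. (2), unroll the period. Let $X(y)$ be the position at which the path from $y$ stops, and let $h(y)=2[X(y)-y]$ be its number of moves. Set $h=0$ below row $H+1$, so that $h$ vanishes on all fixed discs.

Let $y^*$ be the first disc at or downhill of $y$, in the same row, that is not the lower disc of a brace. The path from $y$ passes through $y^*$, and $y^*$ is nondecreasing in $y$. In row $H+1$ we have $X(y)=y^*$, and in higher rows $X(y)=X(y^*+\frac12)$. By induction upward, $X$ is nondecreasing along each row. Hence, for $y$ in rows $1,\dots,H$,

$$X(y)\ge X(y+\tfrac12)\ge X(y-\tfrac12).$$

The two discs of a tilted dimer have equal $X$, because the path from one of them steps directly to the other.

Let $\delta_bh$ be the value of $h$ at the top of bond $b$ minus its value at the bottom. In layers $j\le H$ we have shown that $\delta_bh\ge1$ on forward bonds and $\delta_bh\ge-1$ on backward bonds, with equality on dimers. In layer $H+1$ we have $\delta_bh\ge0$, again with equality on dimers. Conditions 1–3 now give

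$$\sum_y h(y)=\sum_b f_b\,\delta_bh\ \ge\ \sum_{j=1}^H S_j=\frac{\tau LH(H+1)}2 .$$

The left side equals $L\sum_j(W_j+w_{1j})$, which proves Eq. (2). The corresponding collapse mechanism is a uniform shear in which disc $y$ rises at a rate proportional to $h(y)$.

*Random dimers*—We build a random packing one row at a time. Call a site *open* if no dimer from the preceding row occupies it. Each open site picks one of its two neighbors in the next row by a fair coin. If two sites pick the same neighbor, they join into a level dimer and leave that neighbor open. Every other open site forms a dimer with the neighbor it picked.

The following ensemble is stationary for this rule. Take all dimer coverings of rows $1,\dots,n$, with $n\ge H+2$, allowing dimers to protrude into rows $0$ and $n+1$. Give a covering with $n_t$ tilted and $n_l$ level dimers the weight $2^{-n_t}4^{-n_l}$.

Given the dimers that touch rows $1,\dots,n-1$, the completions of row $n$ correspond one-to-one to its coin outcomes. The weight of a completion is the probability of that outcome. Summing over completions therefore gives the same ensemble with one row fewer, and the same is true at the other end. The ensemble is thus stationary in depth and is generated by the rule in either direction. It describes upward deposition, but we may analyze it downward. It is also mirror symmetric, so the direction of tilt is immaterial.

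This is the triangular-lattice dimer model [9] with activities $2:2:1$. At this ratio Basor and Bleher found a change in the asymptotic form of the monomer correlations [10]. Equivalences between equilibrium models and stochastic growth rules are known as disorder solutions [11].

We form the pile by removing row 0, which leaves some monomers in the top row only. Our main result is as follows. **For each $H\ge1$, with probability tending to one as $L\to\infty$,**

$$\tau_*+\frac{0.06}{H}\le\tau_s\le\tau_*+\frac{1.4}{H},\qquad \tau_*=\frac{57+7\sqrt3}{47}. \tag{3}$$

**A deep pile therefore has**

$$\tan\Theta_s=\frac{7+19\sqrt3}{47},\qquad\Theta_s\approx40.3^\circ . \tag{4}$$

The difficulty is that greedy paths merge, so they do not sample typical sites. We first obtain the exact distribution of the packing ahead of a path.

*Matrix solution*—From now on we run the rule downward, with $v=1$ for an open site and $v=0$ for a closed one. Put

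$$\kappa=2-\sqrt3,\qquad\beta=\frac{\sqrt3-1}{2},$$

so that $\kappa=1-2\beta=2\beta^2$. Define

$$A_0=\kappa\begin{pmatrix}2&1\\-1&0\end{pmatrix},\qquad A_1=\kappa\begin{pmatrix}2&0\\0&0\end{pmatrix},$$

$$B_0=\beta\begin{pmatrix}2&0\\-1&-1\end{pmatrix},\qquad B_1=\beta\begin{pmatrix}1&1\\0&0\end{pmatrix}.$$

A block of $m$ consecutive closed sites can be matched to the row above in $m+1$ ways, each of weight $2^{-m}$. A completely closed row can be matched in two ways. Since $(A_0^m)_{11}=(m+1)\kappa^m$ and ${\rm tr}\,A_0^L=2\kappa^L$, the probability of a row is proportional to ${\rm tr}(A_{v_1}\cdots A_{v_L})$.

The matrix $A_0+A_1$ has eigenvalues $1$ and $\kappa^2$. Its leading left and right eigenvectors are

$$\ell=\frac{(1,\kappa)}{1-\kappa^2},\qquad\omega=(1,-\kappa)^T,\qquad \ell\omega=1 .$$

Correlations along a row therefore decay exponentially, uniformly in $L$. As $L\to\infty$, a string of states has probability $\ell A_{v_1}\cdots A_{v_m}\omega$. In particular a fraction $1/\sqrt3$ of the sites is open, so about 15% of the dimers are level and 42% lean each way.

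We now work on the infinite row. Say that an event has *vector* $\phi$ beyond $y$ if its joint probability with the states $v_1,\dots,v_m$ at $y+1,\dots,y+m$ is $\phi A_{v_1}\cdots A_{v_m}\omega$, for every string of every length $m\ge0$. Suppose that the event is determined by the states of row 1, the coins of rows above $y$, and the coin of $y$. Let $c=1$ if $y+1$ is open and picks backward, and $c=0$ otherwise. **Then the event, together with a given value of $c$, has vector $\phi B_c$ beyond $y+\frac12$ in the next row.**

The proof uses the device of commuting an auxiliary matrix through a product, familiar from exclusion processes [12]. Direct multiplication gives, for $v'=0,1$,

$$\tfrac12A_1B_{1-v'}=B_1A_{v'},\qquad A_0B_{1-v'}+\tfrac12A_1B_{v'}=B_0A_{v'}, \tag{5}$$

and

$$B_1\omega=\tfrac12A_1\omega,\qquad B_0\omega=(A_0+\tfrac12A_1)\omega. \tag{6}$$

Let $c_i$ indicate a backward pick at $y+i$, and let $v_i'$ be the state of $y+i+\frac12$. By Eq. (6), the joint probability of the event, $v_1,\dots,v_m$, and $c_{m+1}$ is $\phi A_{v_1}\cdots A_{v_m}B_{c_{m+1}}\omega$. At site $y+i$ there are three possibilities:

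- The site is closed. Then $c_i=0$ and $v_i'=1-c_{i+1}$.
- It picks backward. Then $c_i=1$ and $v_i'=1-c_{i+1}$.
- It picks forward. Then $c_i=0$ and $v_i'=c_{i+1}$.

These are the terms of Eq. (5). Summing over $v_i$ and $c_{i+1}$ thus replaces $A_{v_i}B_{c_{i+1}}$ by $B_{c_i}A_{v_i'}$. Doing so for $i=m,\dots,1$ gives $\phi B_{c_1}A_{v_1'}\cdots A_{v_m'}\omega$, as claimed.

*Slope of the greedy path*—Start a greedy path at a given disc $y_1$ of the top row. Let $y_n$ be the disc from which it first descends into layer $n$. Let $r_n$ be the expected number of braces that it climbs in that layer.

Let $P$ be the vector beyond $y_n$ of the event that $y_n$ is open and picks forward. Let $Q$ be the vector of the complementary event. Both are summed over the position of $y_n$. The sums converge because a vector $\phi$ is determined by the two probabilities $\phi\omega$ and $\phi A_1\omega$. Initially $P=\frac12\ell A_1$ and $Q=\ell-P$, that is,

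$$P=\Big(\frac{\sqrt3}{6},\,0\Big),\qquad Q=\Big(\frac{3+\sqrt3}{6},\,\frac{\sqrt3}{6}\Big).$$

The path descends to $z=y_n+\frac12$, and there are four cases.

- If $y_n$ picks forward and $c=0$, then $y_{n+1}=z$ is closed. The vector is $PB_0$.
- If $y_n$ picks forward and $c=1$, a level dimer forms and $y_{n+1}=z$ is open. The vector is $PB_1$.
- If $y_n$ does not pick forward and $c=0$, then $y_{n+1}=z$ is open. The vector is $QB_0$.
- If $y_n$ does not pick forward and $c=1$, then $z$ is the lower disc of a brace.

In the last case $y_n+1$ has picked backward, so $z+1$ is closed exactly when it too is the lower disc of a brace. The same reasoning continues along the row. The path climbs exactly $m$ braces when the states beyond $z$ begin with $m-1$ zeros followed by a one. It then reaches the open site $y_{n+1}=z+m$, with vector

$$QB_1A_0^{m-1}A_1=2\beta\kappa^mQ_1\,(1,0).$$

These vectors sum to $\kappa Q_1(1,0)$. Weighting their probabilities by $m$ gives

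$$r_n=\beta Q_1. \tag{7}$$

The coin at $y_{n+1}$ is independent of everything used so far. The vectors for the next layer are therefore

$$P'=\tfrac12\left[PB_1+QB_0+\kappa Q_1(1,0)\right],\qquad Q'=P'+PB_0 .$$

In components,

$$\begin{aligned}P_2'&=\tfrac12\beta(P_1-Q_2), & P_1'&=\tfrac12Q_1+P_2',\\ Q_2'&=P_2'-\beta P_2, & Q_1'&=P_1'+\beta(2P_1-P_2).\end{aligned} \tag{8}$$

This linear map conserves the total probability $(P+Q)\omega=1$. Eliminating $Q$ gives its characteristic polynomial,

$$\begin{aligned}&\tfrac14\left[(2x^2-x-2\beta)(2x^2+\beta x-\beta^2)-\beta x(2x^2-\beta)\right]\\&\qquad=(x-1)\left(x^3+\tfrac12x^2-\epsilon x-\epsilon\right),\end{aligned} \tag{9}$$

where $\epsilon=\beta^3/2=0.02451\ldots$. Since $\frac12+2\epsilon<1$, the roots of the cubic lie inside the unit circle. The iteration therefore converges to the fixed vector

$$P=r\,(2-\beta,\ \kappa),\qquad Q=r\,\big(2+2\beta,\ \kappa(1-\beta)\big),$$

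for which $\beta Q_1=r$. Normalization gives $r(14\sqrt3-20)=1$, so

$$r_n\to r=\frac{10+7\sqrt3}{94}=0.23536\ldots,\qquad 1+2r=\tau_* .$$

To exclude an earlier failure near the surface, we also need to control the transient $\Delta_j=\sum_{n\le j}(r_n-r)$. Equations (7) and (8) give

$$r_1=\frac{\sqrt3}{6},\qquad r_2=\frac{5\sqrt3-6}{12},\qquad r_3=\frac{3+5\sqrt3}{48}.$$

Hence $\Delta_1=0.0533\ldots$, $\Delta_2=0.0396\ldots$, and $\Delta_3=0.0471\ldots$. The differences $r_n-r$ obey the recurrence associated with the cubic in Eq. (9). Summing that recurrence, with $\Delta_0=0$, gives

$$\Delta_{j+3}=C-\tfrac12\Delta_{j+2}+\epsilon(\Delta_{j+1}+\Delta_j),$$

where $C=\Delta_3+\frac12\Delta_2-\epsilon\Delta_1=0.0656\ldots$. If three consecutive values lie in $[0.035,0.055]$, the next lies in $[0.039,0.051]$. By induction,

$$0.035\le\Delta_j\le0.055,\qquad r_j\le r+0.055<0.291\qquad(j\ge1). \tag{10}$$

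*Angle of stability*—Fix $H$ and let $L\to\infty$. We first check that the averages $w_{ij}$ become deterministic. Climbing $m$ braces in a layer requires $m$ consecutive coins to pick backward. Given the preceding layers, this has probability at most $2^{-m}$ for $m\le L$. In particular, the probability that some layer $j\le H$ contains $L$ braces is at most $H2^{-L}$.

Outside that event, the move count of a path is approximated in mean, uniformly in $L$, by a function of finitely many nearby states and coins. The coins are independent and the row correlations decay exponentially, so averages of such functions have vanishing variance. Thus $w_{ij}$ converges in probability to its mean on the infinite row. In the same way, some dimer crosses layer $H+1$ with probability tending to one.

A path that starts in row $i\ge2$ is a path that enters layer $i-1$ from above, with its first descent omitted. Stationarity therefore gives

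$$w_{1j}\to1+2r_j,\qquad w_{ij}\to1+2r_{j-i+2}\ \ (2\le i\le j),\qquad w_{j+1,j}\to2r_1,$$

while $w_{ij}=0$ for $i>j+1$. Adding these,

$$W_j\to\tau_*j-1+2\Delta_j. \tag{11}$$

At $\tau=\tau_*+0.06/H$, Eqs. (10) and (11) place the limit of $W_j-\tau j$ in $[-0.99,-0.89]$ for every $j\le H$. Equation (1) then gives the lower bound in Eq. (3). The right side of Eq. (2) tends to

$$\tau_*+\frac{4}{H(H+1)}\sum_{j=1}^H(\Delta_j+r_j)\ \le\ \tau_*+\frac{1.384}{H+1},$$

which gives the upper bound. This proves Eqs. (3) and (4).

The two bounds also locate the failure. For $H\ge24$, put $J=\lfloor H/24\rfloor$. The lower bound at depth $J$ shows that no motion confined to the top $J$ rows releases energy for $\tau\le\tau_*+1.44/H$. The full pile fails before that tilt is reached. Failure of the flat dimer crystal thus begins with a collective motion that involves a finite fraction of its depth.

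*Dependence on orientation*—The same bounds solve a second family of packings. Suppose that the brace patterns on the $L$ lattice lines in the backward direction are independent and identically distributed. Let each backward bond be a brace with probability $\rho\in(0,\frac12]$. Any monomers and non-brace dimers may fill the remaining sites.

Each descent takes a greedy path to a new line, where it meets a brace with probability $\rho$. Hence $r_n=\rho/(1-\rho)$ for all $n$, and Eq. (11) holds with $\Delta_j=0$ and $\tau_*$ replaced by $(1+\rho)/(1-\rho)$. Equation (1) then applies at every $\tau$ slightly below this value, and Eq. (2) exceeds it by $O(1/H)$. For a deep pile,

$$\tan\Theta_s=\frac{1+\rho}{\sqrt3\,(1-\rho)} . \tag{12}$$

A pile made entirely of braces, with a random offset on each line, has $\rho=\frac12$ and $\Theta_s=60^\circ$. Tilted the other way it has no braces, and Eq. (2) shows that it fails at $30^\circ$.

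*Comparison with earlier results*—Table I lists our angles beside those of Refs. [1,2]. The monomer and dimer values are close to the simulated ones, with no adjustable parameter. The agreement for dimers should not be overinterpreted. The simulations used soft grains in a small box with walls, and their deposition procedure differs from our rule.

The trimer values differ sharply, and the packings of Ref. [1] had 22–30% of their discs wrongly coordinated. In our model no packing is less stable than monomers, and trimers that meet the locking condition are the most stable. Grain length at fixed positional order therefore cannot produce the observed drop, which supports the explanation by disorder proposed in Ref. [1].

Our results rely on complete rows, which can carry arbitrarily large compression. For example, if a surface grain is removed, a level grain just uphill of the gap slides at $30^\circ$, whatever its length. We have not calculated the angle with positional disorder, friction, or side walls. Nor have we solved the dimer ensemble with three equal activities, although Eqs. (1) and (2) apply to it.

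*Summary*—We have obtained exact angles of stability for frictionless chains of discs packed on a triangular lattice. Monomers slip between rows at $30^\circ$. Random dimers carry additional shear through tension in the grains that lean downhill, and a deep pile fails collectively at $\arctan[(7+19\sqrt3)/47]$. Tilted trimers link the slip of successive layers and lock the pile up to $90^\circ$.

| Grain type | $\Theta_s$ (this work) | Simulation [1] | Box experiment [1] | Drum experiment [2] |
|---|---|---|---|---|
| Monomer | $30^\circ$ | $27^\circ$ | $45^\circ$ | $33.8^\circ$ |
| Dimer | $40.3^\circ$ | $40^\circ$ | $62^\circ$ | $42.0^\circ$ |
| Trimer | $90^\circ$ | $16^\circ$ | $43^\circ$ | $43.8^\circ$ |

TABLE I. Maximum angles of stability. Our dimer value is Eq. (4), and our trimer value assumes the locking condition. The simulated trimer value is from the table of Ref. [1], whose text quotes $13^\circ$.

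---

[1] C. J. Olson, C. Reichhardt, M. McCloskey, and R. J. Zieve, arXiv:cond-mat/0011508; Europhys. Lett. **57**, 904 (2002).

[2] J. Olson, M. Priester, J. Luo, S. Chopra, and R. J. Zieve, arXiv:cond-mat/0412666.

[3] P. Sarate, M. I. Bhat, T. G. Murthy, and P. Sharma, arXiv:2602.09588.

[4] R. Albert, I. Albert, D. Hornbaker, P. Schiffer, and A.-L. Barabási, Phys. Rev. E **56**, R6271 (1997).

[5] D. Ertaş, T. C. Halsey, A. J. Levine, and T. G. Mason, arXiv:cond-mat/0111311.

[6] R. L. Michalowski and A. Zhao, J. Geotech. Eng. **122**, 226 (1996).

[7] M. Piccioni, V. Loreto, and S. Roux, arXiv:cond-mat/9910078.

[8] J.-N. Roux, Phys. Rev. E **61**, 6802 (2000).

[9] P. Fendley, R. Moessner, and S. L. Sondhi, Phys. Rev. B **66**, 214513 (2002).

[10] E. Basor and P. Bleher, arXiv:1610.08021.

[11] A. M. W. Verhagen, J. Stat. Phys. **15**, 219 (1976); P. Ruján, J. Stat. Phys. **49**, 139 (1987).

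[12] H. Hinrichsen, arXiv:cond-mat/9512172; N. Rajewsky, A. Schadschneider, and M. Schreckenberg, arXiv:cond-mat/9603172.
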